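\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cf}{\operatorname{cf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The best constant in Enflo's inequality for products of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
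Enflo's inequality bounds the norm of a product of two polynomials from below when fixed proportions of their coefficient norms lie in degrees at most $k$ and $k'$. We show that its best constant in one variable is $\exp(-(\pi+o(1))\sqrt{kk'})$, and find the next term, for any number of factors, from an extremal problem for the Airy function. The same method gives the second term in the Beauzamy--Enflo generalization of Jensen's inequality.
\end{abstract}

\section{Introduction}

\subsection{Enflo's inequality}
For a nonzero power series $f(z)=\sum_{j\ge0} a_jz^j$ with complex coefficients, write
\[
 |f|_p:=\Big(\sum_{j\ge 0}|a_j|^p\Big)^{1/p},\qquad
 \cf_{k,p}(f):=\frac1{|f|_p}\Big(\sum_{j\le k}|a_j|^p\Big)^{1/p}.
\]
A polynomial $P$ has \emph{concentration $d$ at degree $k$} if $\cf_{k,1}(P)\ge d$, where $0<d<1$. There can be a great deal of cancellation in a product of polynomials, but Enflo discovered that concentration limits it, however large the degrees of the factors are. If $P$ has concentration $d$ at degree $k$, and $Q$ has concentration $d'$ at degree $k'$, then
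\begin{equation}\label{enf}
 |PQ|_1\ge E(d,d';k,k')\,|P|_1|Q|_1
\end{equation}
with a positive constant. The version of \eqref{enf} in many variables is a main ingredient in his construction of an operator without invariant subspaces \cite{En87}. Estimates for the constants in such inequalities were developed in \cite{BE85} and \cite{BBEM90}.

From now on $E(d,d';k,k')$ means the best constant in \eqref{enf} for polynomials in one variable. In this paper we determine its asymptotics. For fixed $d$ and $d'$ we prove that
\begin{equation}\label{lead}
 \log E(d,d';k,k')\sim-\pi\sqrt{kk'}\qquad\text{as}\quad \min(k,k')\to\infty,
\end{equation}
with no restriction on the ratio $k/k'$. The concentrations enter at the next order. For example,
\begin{equation}\label{diag}
 \log E(d,d';k,k)=-\pi k+\frac\pi2\big(s_1(d)+s_1(d')\big)\Big(\frac k2\Big)^{1/3}+o(k^{1/3}),
\end{equation}
where $s_p:(0,1)\to\R$ is the increasing bijection constructed from the Airy function in section \ref{airy}. The nearly extremal factors in \eqref{diag} are modifications of $\exp(\pm2k\arctan z)$.

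The standard route to \eqref{enf} is through the Mahler measure $M(P):=\exp\big(\frac1{2\pi}\int_{-\pi}^{\pi}\log|P(e^{it})|\,dt\big)$. Put
\begin{equation}\label{jen}
 C_p(d,k):=\inf\Big\{\log\frac{M(P)}{|P|_p}\ :\ P\text{ a nonzero polynomial},\ \cf_{k,p}(P)\ge d\Big\}.
\end{equation}
The generalized Jensen inequality of Beauzamy and Enflo \cite{BE85} says that $C_1(d,k)$ is finite. Beauzamy \cite{Be86} placed $C_1(1/2,k)$ asymptotically between $-2k$ and $-2k\log 2$, and Rigler, Trimble and Varga \cite{RTV89} found the exact infimum over Hurwitz polynomials. See \cite[Chap.~6]{Va90} for an account of this problem, and \cite{RP03} for $1\le p\le2$. Very recently, Pellegrino and coauthors \cite{P26} obtained the sharp exponential rate in the generalized Jensen inequality. They also settled problems of Beauzamy, Enflo and Wang about the coefficients of products.

Since $|PQ|_1\ge M(P)M(Q)$, this route gives
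\begin{equation}\label{old}
 \log E(d,d';k,k')\ge C_1(d,k)+C_1(d',k')=-(2+o(1))(k+k').
\end{equation}
We know of no better earlier lower bound. By \eqref{lead}, the exponent $4k$ in \eqref{old} for $k=k'$ should be $\pi k$, and \eqref{old} has the wrong order of magnitude when $k/k'\to\infty$.

\subsection{More factors and the second term}
Let $m\ge2$, and let $E(\mathbf d;\mathbf k)$ be the best constant in
\[
 |P_1\cdots P_m|_1\ge E(\mathbf d;\mathbf k)\,|P_1|_1\cdots|P_m|_1,
\]
where each $P_i$ has concentration $d_i$ at degree $k_i$. For positive reals $k_1,\dots,k_m$, define $\Lambda=\Lambda(\mathbf k)$ to be the unique positive solution of
\begin{equation}\label{lam}
 \arctan\frac{\pi k_1}{\Lambda}+\dots+\arctan\frac{\pi k_m}{\Lambda}=\frac\pi2 .
\end{equation}
So $\Lambda=\pi\sqrt{k_1k_2}$ for two factors, $\Lambda=\pi\sqrt{k_1k_2+k_2k_3+k_3k_1}$ for three, and $\Lambda=\pi k\cot(\pi/2m)$ when every $k_i$ equals $k$. Also set
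\begin{equation}\label{wts}
 T_i:=\frac{\pi k_i}{\Lambda},\qquad
 \omega_i:=\frac{T_i}{1+T_i^2}\bigg/\sum_{j=1}^m\frac{T_j}{1+T_j^2},\qquad
 \rho_i:=\Big(\frac{1+T_i^2}{4k_i^2}\Big)^{1/3}.
\end{equation}

\begin{theorem}\label{main}
Fix $m\ge2$ and $d_1,\dots,d_m\in(0,1)$. As $\min_i k_i\to\infty$, uniformly in the ratios of the $k_i$,
\begin{equation}\label{maineq}
 \log E(\mathbf d;\mathbf k)=-\Lambda\Big(1-\sum_{i=1}^m\big(s_1(d_i)+o(1)\big)\,\omega_i\rho_i\Big).
\end{equation}
\end{theorem}

Here every $\rho_i$ tends to $0$. For $m=2$ we have $T_1T_2=1$ and $\omega_1=\omega_2=1/2$, giving \eqref{lead} and \eqref{diag}. A limiting case of the proof applies to \eqref{jen}.

\begin{theorem}\label{mah}
Fix $p\in[1,2]$ and $d\in(0,1)$. As $k\to\infty$,
\begin{equation}\label{maheq}
 C_p(d,k)=-2k+s_p(d)\,(2k)^{1/3}+o(k^{1/3}).
\end{equation}
For $p=2$, the number $s_2(d)$ is the unique $s$ such that the integral operator on $L^2(-s,\infty)$ with the Airy kernel $\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt$ has largest eigenvalue $d^2$.
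\end{theorem}

The leading term of \eqref{maheq} is the exponential rate credited to \cite{P26} above, and our contribution is the second term. We do not use any results from that paper.

The factors in a small product must share the job of being small on the unit circle, and the cheapest arrangement gives each of them one arc. A division of the circle into arcs also governs the sharp inequalities of Boyd \cite{Bo94} and Kro\'o and Pritsker \cite{KP99}, in which the total degree is prescribed. In section \ref{init} we compare any function that is small on part of the circle with a model function that is small on a single arc. Cauchy's integral for the coefficients of the model has a double saddle-point, and this is the source of the Airy function, as in \cite{CFU57}. The coefficient asymptotics are worked out in section \ref{coef}, and the two theorems are proved in sections \ref{zero} and \ref{pos}.

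\section{The Airy transform}\label{airy}

Throughout, $1\le p\le2$ and $1/p+1/q=1$. The norm of $L^p(\R)$ is $\|\cdot\|_p$, and $\hat u(\xi):=\int u(x)e^{-ix\xi}\,dx$. Let $\D$ be the space of smooth complex functions on $\R$ with compact support in $(0,\infty)$.

\begin{adef}
The \emph{Airy transform} of $\gamma\in\D$ is the Schwartz function
\[
 \A\gamma(x):=\int_0^\infty\Ai(t-x)\gamma(t)\,dt,\qquad\text{so that}\qquad
 \widehat{\A\gamma}(\xi)=e^{-i\xi^3/3}\hat\gamma(\xi).
\]
For real $s$ put
\begin{equation}\label{phi}
 \Phi_p(s):=\sup_{0\ne\gamma\in\D}\frac{\|\A\gamma\|_{L^p(-\infty,s)}}{\|\A\gamma\|_p}.
\end{equation}
\end{adef}

We need a compact family that contains the competitors in \eqref{phi}. Let $\G$ be the set of holomorphic functions $G$ on $\Re\zeta>0$ satisfying $|G(\zeta)|^2\le2+2/\Re\zeta$. For $G\in\G$ and $c>0$ define
\begin{equation}\label{ug}
 u_G(x):=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{\zeta^3/3+x\zeta}G(\zeta)\,d\zeta .
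\end{equation}
Since $\Re(c+i\xi)^3/3=c^3/3-c\xi^2$, this is an entire function of $x$ that does not depend on $c$. Taking $c=1$ shows
\begin{equation}\label{ex}
 |u_G(x)|\le \pi^{-1/2}e^{1/3+x}\le e^x\qquad(x\in\R).
\end{equation}

\begin{lemma}\label{dense}
\begin{enumerate}
\item If $\gamma\in\D$ and $\|\A\gamma\|_p\le1$, then $\A\gamma=u_G$ for some $G\in\G$.
\item If $G\in\G$ and $u_G\in L^p(\R)$, then $u_G$ is a limit in $L^p(\R)$ of functions $\A\gamma$ with $\gamma\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $G$ be the Laplace transform of $\gamma$. It is the Poisson integral of its boundary values $\hat\gamma$, and $|\hat\gamma|=|\widehat{\A\gamma}|$. If $p=1$ then $|G|\le1$. Otherwise the Hausdorff--Young inequality gives $\int|\hat\gamma|^q\le2\pi$, and so $|G(\zeta)|^q\le2/\Re\zeta$. As $q\ge2$, we have $G\in\G$ in both cases. Moving the contour in \eqref{ug} to the imaginary axis shows $u_G=\A\gamma$.

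For (ii), write $u=u_G$. Choose $\varphi\in\D$ that is nonnegative, supported in $[a,2a]$ and has integral $1$. Its Laplace transform satisfies $\tilde\varphi(\zeta)\ll_N e^{-a\Re\zeta}(1+|\zeta|)^{-N}$ for $\Re\zeta\ge0$ and all $N$. Hence
\[
 \gamma_1(x):=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}G(\zeta)\tilde\varphi(\zeta)e^{x\zeta}\,d\zeta
\]
is smooth and independent of $c>0$. Letting $c\to\infty$ shows that it vanishes for $x<a$, and taking $c=1/(1+|x|)$ shows that it has polynomial growth.

With $\zeta=c+i\xi$, the Fourier transform of $e^{-cx}\gamma_1(x)$ is $e^{-\zeta^3/3}\tilde\varphi(\zeta)$ times that of $e^{-cx}u(x)$. As $c\to0$ we have $e^{-cx}\gamma_1\to\gamma_1$ as tempered distributions, and $e^{-cx}u\to u$ in $L^p$ by \eqref{ex}. Therefore $\hat\gamma_1=e^{i\xi^3/3}\hat\varphi\,\hat u$. This makes $\gamma_1$ the convolution of $u$ with a Schwartz function, so $\gamma_1$ and all its derivatives are in $L^p$. Multiplying by smooth cutoffs, we obtain $\gamma_n\in\D$ ($n\ge2$) that converge to $\gamma_1$ in $L^p$ together with their first three derivatives.

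Define $K$ by $\hat K(\xi)=e^{-i\xi^3/3}(1+i\xi)^{-3}$. Both $\hat K$ and its derivative are in $L^2$, and so $K\in L^1$. Consequently
\[
 \A\gamma_n=K*(1+\tfrac d{dx})^3\gamma_n\ \longrightarrow\ K*(1+\tfrac d{dx})^3\gamma_1=u*\varphi
\]
in $L^p$. Finally, $u*\varphi\to u$ as $a\to0$.
\end{proof}

\begin{prop}\label{prophi}
We have
\begin{equation}\label{max}
 \Phi_p(s)=\max\big\{\|u_G\|_{L^p(-\infty,s)}\ :\ G\in\G,\ \|u_G\|_p\le1\big\},
\end{equation}
and $\Phi_p$ is a continuous, strictly increasing bijection from $\R$ to $(0,1)$. Also $\Phi_2(s)^2$ is the largest eigenvalue of the Airy kernel on $L^2(-s,\infty)$.
\end{prop}
\begin{proof}
Lemma \ref{dense} gives \eqref{max} with a supremum. By Montel's theorem, a maximizing sequence has a subsequence converging locally uniformly to some $G\in\G$, and the corresponding functions \eqref{ug} converge pointwise. Fatou's lemma gives $\|u_G\|_p\le1$. By \eqref{ex} and dominated convergence, $G$ attains the supremum.

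A nonzero entire function cannot vanish on an interval. Hence $\Phi_p(s)>0$, and using the maximizer for $s$ as a competitor for $s'>s$ shows $\Phi_p(s')>\Phi_p(s)$. From \eqref{ex},
\[
 \Phi_p(s)\le e^s,\qquad \Phi_p(s')^p-\Phi_p(s)^p\le\int_s^{s'}e^{px}\,dx .
\]
So $\Phi_p$ is continuous and tends to $0$ at $-\infty$. It tends to $1$ at $+\infty$ by \eqref{phi}.

Lastly, $\A$ extends to a unitary operator on $L^2(\R)$. Thus $\Phi_2(s)$ is the norm of the Hilbert--Schmidt operator from $L^2(0,\infty)$ to $L^2(-\infty,s)$ with kernel $\Ai(t-x)$. Composing this operator with its adjoint and changing $x$ to $-x$ produces the Airy kernel.
\end{proof}

We may now define $s_p:(0,1)\to\R$ to be the inverse function of $\Phi_p$.

\section{Initial results for the model functions}\label{init}

Let $\mu>0$ and $T\ge0$ be parameters, and put
\begin{equation}\label{par}
 \kappa:=\frac2{1+T^2},\qquad \lambda:=\Big(\frac{\mu(1+T^2)}4\Big)^{1/3},\qquad \ee:=\frac{\sqrt{1+T^2}}{\lambda}.
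\end{equation}
These satisfy
\begin{equation}\label{rel}
 \mu=2\kappa\lambda^3,\qquad \frac\mu\lambda=\frac4{\ee^2},\qquad \lambda\sqrt\kappa=\frac{\sqrt2}\ee,\qquad \ee^3=\frac{4\sqrt{1+T^2}}\mu .
\end{equation}
For $|z|<1$ define
\[
 h(z):=\frac2T\arctan\Big(T\,\frac{1-z}{1+z}\Big),\qquad F(z):=e^{-\mu h(z)},\qquad B(z):=\frac{(1+z)^2+T^2(1-z)^2}4,
\]
where $h(z)=2(1-z)/(1+z)$ if $T=0$. Then $\Re h>0$, so that $|F|\le1$, and
\begin{equation}\label{der}
 h'=-\frac1B,\qquad F'=\frac{\mu F}B,\qquad B(e^{-y})=e^{-y}\Big(1+\frac2\kappa\sinh^2\frac y2\Big).
\end{equation}

Let $\beta:=\pi-2\arctan T$, so that $\cos\beta=1-\kappa$. For $T>0$ the boundary values of $F$ are
\begin{equation}\label{bv}
 |F(e^{it})|=\begin{cases}1&\text{if }|t|<\beta,\\ e^{-\pi\mu/T}&\text{if }\beta<|t|\le\pi.\end{cases}
\end{equation}
Define $\nu_0$ to be the measure $\frac{\mu}{2T}\,dt$ on the arc $\beta<|t|\le\pi$ when $T>0$, and a point mass $2\mu$ at $t=\pi$ when $T=0$. In both cases $\mu\Re h$ is the Poisson integral of $\nu_0$, the total mass of $\nu_0$ is $\mu h(0)$, and $\int\cos t\,d\nu_0=-\mu\kappa$. Our normalization of the Poisson integral of a measure $\nu$ is
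\[
 V(e^{-\tau+i\theta})=\int\frac{\sinh\tau}{\cosh\tau-\cos(t-\theta)}\,d\nu(t)\qquad(\tau>0).
\]

\begin{lemma}\label{ser}
There are absolute constants $\eta\in(0,1/5]$ and $c>0$ such that
\begin{equation}\label{gau}
 \Re h(e^{-\tau+i\theta})\ge h(e^{-\tau})+c\,\tau\theta^2/\kappa\qquad(0<\tau\le\eta\sqrt\kappa,\ |\theta|\le\eta\sqrt\kappa).
\end{equation}
Also, with an absolute implied constant,
\begin{equation}\label{cub}
 e^{\mu\zeta/\lambda}F(e^{-\zeta/\lambda})=\exp\big(\zeta^3/3+O(\ee^2|\zeta|^5)\big)\qquad(|\zeta|\le1/\ee).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{der},
\[
 h(e^{-y})=\int_0^y\frac{d\sigma}{1+(2/\kappa)\sinh^2(\sigma/2)} .
\]
For complex $\sigma$ with $|\sigma|\le\sqrt\kappa\le\sqrt2$ we have $|(2/\kappa)\sinh^2(\sigma/2)|<2/3$. So $h(e^{-y})$ continues to the disc $|y|\le\sqrt\kappa$ as an odd function, and Cauchy's estimates give
\[
 h(e^{-y})=y-\frac{y^3}{6\kappa}+\sum_{n\ge2}c_n\frac{y^{2n+1}}{\kappa^n}
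\]
with real $c_n$ bounded by an absolute constant. With \eqref{rel} this proves \eqref{cub}. In the range of \eqref{gau},
\[
 |\Re(\tau-i\theta)^{2n+1}-\tau^{2n+1}|\le4^n\tau\theta^2(\eta^2\kappa)^{n-1}.
\]
Hence $\Re h(e^{-\tau+i\theta})-h(e^{-\tau})=(1/2+O(\eta^2))\tau\theta^2/\kappa$, and \eqref{gau} follows for small enough $\eta$.
\end{proof}

The next result shows that a single rotation makes the model extremal at all points near $z=1$ simultaneously. The proof integrates against a function whose sign changes occur at the ends of the arc, as is done in Markov's moment problem \cite{KN77}. We interpret $\pi\mu/T$ as $\infty$ when $T=0$.

\begin{prop}\label{comp}
Let $d\nu=v(t)\,dt/2\pi$ be a measure on the circle with $0\le v\le\pi\mu/T$ and total mass $\mu h(0)$. After a suitable rotation of $\nu$, its Poisson integral $V$ satisfies, for $z=e^{-\tau+i\theta}$ with $0<\tau\le\eta\sqrt\kappa$,
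\begin{alignat}{2}
 V(z)&\ge\mu\Re h(z)\qquad&&(|\theta|\le\eta\sqrt\kappa),\label{ca}\\
 V(z)&\ge\mu h(e^{-\tau})+c\,\mu\tau\min(\theta^2/\kappa,1)\qquad&&(|\theta|\le\pi).\label{cb}
\end{alignat}
Here $\eta$ is as in Lemma \ref{ser}, and $c>0$ is an absolute constant.
\end{prop}
\begin{proof}
Set
\[
 \delta(t):=\cos t-\cos\beta,\qquad R(t):=1+\kappa-\cos t=2\kappa-\delta(t),\qquad D(t):=\cosh\tau-\cos(t-\theta).
\]
Let $\nu_\theta$ be $\nu_0$ rotated through the angle $\theta$. The bounds on $v$ imply that
\begin{equation}\label{sign}
 \delta(t-\theta)\,d(\nu-\nu_\theta)(t)\quad\text{is a nonnegative measure for every }\theta .
\end{equation}
Rotate $\nu$ so that $W(\theta):=\int R(t-\theta)^{-1}d\nu(t)$ has its minimum at $\theta=0$. Then $W'(0)=0$. Since $\nu_0$ is symmetric, both of the functions $1$ and $\sin t/R(t)^2$ integrate to zero against $\nu-\nu_0$.

To prove \eqref{ca}, put
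\[
 A:=\cosh\tau-\cos\theta\cos\beta,\qquad N:=D(\beta)D(-\beta)=A^2-\sin^2\theta\sin^2\beta>0 .
\]
Expanding verifies the identity
\[
 N-(A+\sin\theta\sin t)D(t)=\delta(t)\big(\cosh\tau\cos\theta-\cos\beta+\sin\theta\sin(t-\theta)\big).
\]
Combining it with $1-4\kappa^2/R^2=-\delta\cdot(R+2\kappa)/R^2$ gives
\begin{equation}\label{cert}
 \frac1{D(t)}-\frac1N\Big(A+4\kappa^2\sin\theta\,\frac{\sin t}{R(t)^2}\Big)=\frac{\delta(t)\,\ell(t)}{N D(t)},
\end{equation}
where
\[
 \ell=\cosh\tau\cos\theta-\cos\beta+\sin\theta\Big(\frac{R\sin(t-\theta)-D\sin t}{R}-\frac{2\kappa D\sin t}{R^2}\Big).
\]
We claim that $\ell>0$. The first numerator may be rewritten as
\[
 R\sin(t-\theta)-D\sin t=\big((1+\kappa)\cos\theta-\cosh\tau\big)\sin t+\big(1-(1+\kappa)\cos t\big)\sin\theta .
\]
For $\tau,|\theta|\le\sqrt\kappa/5$ we have the bounds
\begin{gather*}
 0\le(1+\kappa)\cos\theta-\cosh\tau\le\kappa,\qquad |1-(1+\kappa)\cos t|\le R,\\
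 \sqrt{2\kappa}\,|\sin t|\le\kappa+\tfrac12\sin^2t\le R,\qquad D\le\tau^2+\theta^2+2(1-\cos t)\le2R .
\end{gather*}
So the factor multiplying $\sin\theta$ in $\ell$ has absolute value at most $5\sqrt{\kappa/2}+|\theta|\le4\sqrt\kappa$, and
\[
 \ell\ge\kappa-\theta^2/2-4|\theta|\sqrt\kappa>0 .
\]
Integrating \eqref{cert} against $\nu-\nu_0$ and using \eqref{sign} now gives $\int D^{-1}d(\nu-\nu_0)\ge0$, which is \eqref{ca}.

For $|\theta|\le\eta\sqrt\kappa$, inequality \eqref{cb} follows from \eqref{ca} and \eqref{gau}. Assume then that $\eta\sqrt\kappa\le|\theta|\le\pi$. Define
\[
 b(t):=\frac1{R(t)}-\frac1{2\kappa}=\frac{\delta(t)}{2\kappa R(t)},\qquad
 \Delta(\theta):=\int b(t-\theta)\,d(\nu-\nu_\theta)(t).
\]
As $\cosh\tau\le1+\kappa$, we have $D(t)\le R(t-\theta)$ and $\cosh\tau-\cos\beta\le2\kappa$. Hence, by \eqref{sign},
\[
 V(z)-\mu h(e^{-\tau})=\sinh\tau\int\frac{\delta(t-\theta)}{D(t)(\cosh\tau-\cos\beta)}\,d(\nu-\nu_\theta)(t)\ge\tau\Delta(\theta).
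\]
The functions $\Delta$ and $W$ differ by a constant, so $2\Delta(\theta)\ge\Delta(\theta)+\Delta(0)$. It remains to show that $\Delta(\theta)+\Delta(0)\gg\mu$.

Suppose first that $T\le1$, so that $1\le\kappa\le2$ and $2\kappa R\le16$. Let $X:=\int e^{it}d\nu$. The measure in \eqref{sign} has total mass $\Re(e^{-i\theta}X)+\mu\kappa$. This is nonnegative for every $\theta$, and so $|X|\le\mu\kappa$. Therefore
\[
 \Delta(\theta)+\Delta(0)\ge\tfrac1{16}\big(2\mu\kappa-|X|\,|1+e^{-i\theta}|\big)\ge\tfrac18\mu\kappa\big(1-\cos(\theta/2)\big)\gg\mu .
\]

Suppose next that $T>1$, so that $\beta<\pi/2$ and $\beta\asymp\sqrt\kappa\asymp1/T$. By symmetry take $\theta>0$. The interval from $\max(\beta,\theta-\beta)$ to $\theta+\beta$ has length $\gg\beta$, and lies in both $(\beta,2\pi-\beta)$ and $(\theta-\beta,\theta+\beta)$. On its middle third $J$, both $t$ and $t-\theta$ stay at a distance $\gg\beta$ from $\pm\beta$ modulo $2\pi$. Thus $-b(t)\gg1/\kappa$ and $b(t-\theta)\gg1/\kappa$ on $J$. Also $\nu_\theta(J)=0$. Discarding the nonnegative contributions from outside $J$ leaves
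\[
 \Delta(0)+\Delta(\theta)\gg\frac{(\nu_0-\nu)(J)+\nu(J)}\kappa=\frac{\nu_0(J)}{\kappa}\gg\frac{\mu\beta}{\kappa T}\gg\mu. \qedhere
\]
\end{proof}

\section{Coefficient asymptotics}\label{coef}

In this section the parameters $\mu$, $T$ and an integer $k$ run through a sequence, and all limits are taken along it. We call the sequence \emph{$s$-admissible} if
\begin{equation}\label{adm}
 \ee\to0,\qquad \ee^2\log\lambda\to0,\qquad (k-\mu)/\lambda\to s\in\R .
\end{equation}
Note that $\lambda\ge1/\ee\to\infty$. Write $x_j:=(j-\mu)/\lambda$ and $\log^-x:=\max(0,-\log x)$. A star marks a function that depends on the term of the sequence.

\begin{prop}\label{upper}
Suppose that for each term of an $s$-admissible sequence we have a polynomial $P$ with $|P|_p=\lambda^{1/p-1}$ and
\begin{equation}\label{hyp}
 \frac1{2\pi}\int_{-\pi}^\pi\min\Big(\log^-|P(e^{it})|,\frac{\pi\mu}T\Big)dt\ge\mu h(0).
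\end{equation}
Then $\limsup\cf_{k,p}(P)\le\Phi_p(s)$.
\end{prop}
\begin{proof}
Pass to a subsequence along which $\cf_{k,p}(P)$ tends to its upper limit. Multiplying the integrand in \eqref{hyp} by a constant at most $1$ gives a function $v\le\log^-|P|$ that meets the conditions of Proposition \ref{comp}. Rotating $P$ does not change the moduli of its coefficients $a_j$, so we may assume \eqref{ca} and \eqref{cb}. By subharmonicity,
\[
 \log|P(z)|\le V^+(z)-V(z),
\]
where $V^+$ is the Poisson integral of $\log^+|P|\,dt/2\pi$.

Write $z=e^{-\zeta/\lambda}$ and $\tau=\Re\zeta/\lambda$. If $p=1$ then $V^+=0$. If $p>1$, the Hausdorff--Young inequality gives $\frac1{2\pi}\int|P|^q\,dt\le1/\lambda$. The Poisson kernel is at most $\coth(\tau/2)\le1+2/\tau$, and $\max(1,|P|^2)\le1+|P|^q$. So in either case, by the convexity of the exponential,
\begin{equation}\label{plus}
 e^{2V^+(z)}\le1+\frac{1+2/\tau}\lambda\le2+\frac2{\Re\zeta}.
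\end{equation}
It follows from \eqref{ca} and \eqref{rel} that $G_*(\zeta):=P(z)/F(z)$ satisfies $|G_*(\zeta)|^2\le2+2/\Re\zeta$ on the rectangle
\[
 0<\Re\zeta\le\sqrt2\,\eta/\ee,\qquad |\Im\zeta|\le\sqrt2\,\eta/\ee .
\]
These rectangles exhaust the right half-plane. Along a further subsequence, $G_*$ therefore converges locally uniformly to some $G\in\G$. Then by \eqref{cub},
\[
 U_*(\zeta):=e^{\mu\zeta/\lambda}P(e^{-\zeta/\lambda})\longrightarrow e^{\zeta^3/3}G(\zeta)
\]
locally uniformly.

On the line $\zeta=1+i\xi$ with $|\xi|\le\pi\lambda$, we use \eqref{cb}, \eqref{plus} and \eqref{cub} at $\zeta=1$. With \eqref{rel} they give
\[
 |U_*(1+i\xi)|\ll e^{-2c\xi^2}+e^{-4c/\ee^2}.
\]
The last term contributes $O(\lambda e^{-4c/\ee^2})=o(1)$ to an integral over $|\xi|\le\pi\lambda$, by \eqref{adm}. Hence the function
\[
 u_*(x):=\frac1{2\pi}\int_{-\pi\lambda}^{\pi\lambda}U_*(1+i\xi)e^{x(1+i\xi)}\,d\xi
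\]
satisfies $u_*(x)=u_G(x)+o(e^x)$, uniformly for $x\in\R$. Cauchy's formula on the circle $|z|=e^{-1/\lambda}$ says that $\lambda a_j=u_*(x_j)$ for every integer $j$. With \eqref{ex} we obtain the convergence of the Riemann sums
\[
 \lambda^{p-1}\sum_{x_j\le\sigma}|a_j|^p=\frac1\lambda\sum_{x_j\le\sigma}|u_*(x_j)|^p\longrightarrow\int_{-\infty}^\sigma|u_G(x)|^p\,dx,
\]
locally uniformly in $\sigma$. The left side is at most $1$, and so $\|u_G\|_p\le1$. Taking $\sigma=x_k\to s$ shows that $\cf_{k,p}(P)\to\|u_G\|_{L^p(-\infty,s)}$, and this is at most $\Phi_p(s)$ by \eqref{max}.
\end{proof}

In the other direction, every competitor in \eqref{phi} can be realized by a polynomial multiple of $F$.

\begin{prop}\label{cons}
Fix a nonzero $\gamma\in\D$. Along an $s$-admissible sequence, set
\[
 g(z):=\frac1\lambda\sum_{j\ge0}\gamma(j/\lambda)z^j,\qquad f(z):=B(z)g(z)F(z).
\]
Then
\begin{equation}\label{fder}
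 f'=\big((Bg)'+\mu g\big)F
\end{equation}
is bounded in the unit disc, $|f|_1<\infty$, and
\[
 \lambda^{1-1/p}|f|_p\to\|\A\gamma\|_p,\qquad
 \cf_{k,p}(f)\to\frac{\|\A\gamma\|_{L^p(-\infty,s)}}{\|\A\gamma\|_p}.
\]
\end{prop}
\begin{proof}
Formula \eqref{fder} follows from \eqref{der}. It shows that the coefficients $a_j$ of $f$ satisfy $\sum j^2|a_j|^2<\infty$, and so $|f|_1<\infty$.

Let $z=e^{-i\xi/\lambda}$ with $|\xi|\le\pi\lambda$. As a Riemann sum, $g(z)\to\hat\gamma(\xi)$ for each $\xi$. Summing by parts four times, with $\gamma(x)$ and with $x\gamma(x)$, gives
\[
 |g(z)|+\Big|\frac d{d\xi}g(z)\Big|\ll_\gamma(1+|\xi|)^{-4}.
\]
By \eqref{der} we have $B(z)=z\big(1-(1+T^2)\sin^2(\xi/2\lambda)\big)$, and hence
\[
 |B(z)-z|\le\frac{\ee^2\xi^2}4=\frac\lambda\mu\,\xi^2,\qquad |B(z)|+\Big|\frac d{d\xi}B(z)\Big|\ll1+\xi^2 .
\]
So $U_*(\xi):=e^{i\mu\xi/\lambda}f(z)$ is $O((1+|\xi|)^{-2})$, and it tends to $e^{-i\xi^3/3}\hat\gamma(\xi)$ by \eqref{cub}. Since $\lambda a_j=\frac1{2\pi}\int_{-\pi\lambda}^{\pi\lambda}U_*(\xi)e^{ix_j\xi}\,d\xi$, dominated convergence gives
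\begin{equation}\label{loc}
 \lambda a_j=\A\gamma(x_j)+o(1)\qquad\text{uniformly in } j .
\end{equation}

To control the tails, use \eqref{fder} and the above bounds to see that, almost everywhere on the circle,
\[
 \frac{|\mu f-zf'|}\lambda\le\frac\mu\lambda|B-z|\,|g|+\Big|\frac d{d\xi}(Bg)\Big|\ll(1+|\xi|)^{-2}.
\]
Parseval's identity then gives $\sum_jx_j^2|a_j|^2\ll1/\lambda$. By the Cauchy--Schwarz inequality, $\sum_{|x_j|>Y}|a_j|\ll Y^{-1/2}$ for $Y\ge1$. As $\lambda a_j$ is bounded, we also have
\[
 \lambda^{p-1}\sum_{|x_j|>Y}|a_j|^p\ll Y^{-1/2}.
\]
Apply \eqref{loc} to the Riemann sums over $|x_j|\le Y$ and let $Y\to\infty$ to complete the proof.
\end{proof}

\section{The case $T=0$: the Mahler measure}\label{zero}

\begin{proof}[Proof of Theorem \ref{mah}]
For a fixed real $\sigma$, take $T=0$ and $\mu=k-\sigma(k/4)^{1/3}$. Then $\lambda=(\mu/4)^{1/3}=1/\ee$, so this sequence is $\sigma$-admissible as $k\to\infty$. Also
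\[
 \mu h(0)=2\mu=2k-\sigma(2k)^{1/3}.
\]

Let $\sigma<s_p(d)$, and suppose that $C_p(d,k)<-2\mu$ for infinitely many $k$. For these $k$ there are polynomials $P$ with $\cf_{k,p}(P)\ge d$ and $M(P)<e^{-2\mu}|P|_p$. Scale them so that $|P|_p=\lambda^{1/p-1}\le1$. Then
\[
 \frac1{2\pi}\int_{-\pi}^\pi\log^-|P(e^{it})|\,dt\ge-\log M(P)>2\mu,
\]
and Proposition \ref{upper} gives $d\le\Phi_p(\sigma)$. This contradicts $\sigma<s_p(d)$. Hence $C_p(d,k)\ge-2\mu$ for all large $k$.

Now let $\sigma>s_p(d)$. Choose $\gamma\in\D$ for which the ratio in \eqref{phi}, with $s=\sigma$, exceeds $d$. For large $k$ the function $f$ of Proposition \ref{cons} has $\cf_{k,p}(f)>d$ and $|f|_p\gg\lambda^{1/p-1}$. The same is true of $f_r(z):=f(rz)$ when $r<1$ is close enough to $1$. As $F(rz)$ is holomorphic and nonzero on the closed disc, its Mahler measure is $F(0)=e^{-2\mu}$. Therefore
\[
 M(f_r)\le e^{-2\mu}|Bg|_1\ll e^{-2\mu}.
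\]
The Taylor polynomials of $f_r$ converge to it in the norm $|\cdot|_1$. By Fatou's lemma, the upper limit of their Mahler measures is at most $M(f_r)$. It follows that $C_p(d,k)\le-2\mu+O(\log k)$.

Letting $\sigma$ approach $s_p(d)$ from each side proves \eqref{maheq}. The description of $s_2(d)$ is contained in Proposition \ref{prophi}.
\end{proof}

\section{The cases $T>0$: products}\label{pos}

Let $\mathbf k$ run through any sequence with $\min_ik_i\to\infty$. Keeping only two of the terms in \eqref{lam} shows that
\begin{equation}\label{size}
 \Lambda\ge\pi\sqrt{k_ik_j}\quad(i\ne j),\qquad\text{and so}\qquad\Lambda\to\infty,\quad k_i\le\Lambda^2,\quad T_i\le\Lambda .
\end{equation}
In particular, $\rho_i^3=(k_i^{-2}+\pi^2\Lambda^{-2})/4\to0$. For fixed real numbers $\sigma_1,\dots,\sigma_m$ define
\[
 \mu_i:=k_i(1-\sigma_i\rho_i),\qquad\Lambda':=\Lambda(\mu_1,\dots,\mu_m),\qquad T_i':=\pi\mu_i/\Lambda' .
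\]

\begin{lemma}\label{shift}
For each $i$, the sequence $(\mu_i,T_i',k_i)$ is $\sigma_i$-admissible. Also
\begin{equation}\label{lamp}
 \Lambda'=\Lambda\Big(1-\sum_{i=1}^m(\sigma_i+o(1))\,\omega_i\rho_i\Big).
\end{equation}
\end{lemma}
\begin{proof}
The function $\Lambda(\mathbf k)$ is increasing in each variable and homogeneous of degree $1$. As $\mu_i\sim k_i$, we have $\Lambda'\sim\Lambda$ and $T_i'\sim T_i$. The quantities \eqref{par} for $(\mu_i,T_i')$ then satisfy $\lambda\sim k_i\rho_i$ and $\ee^2\sim4\rho_i$. This gives the first and third conditions in \eqref{adm}. For the second, write $\log\lambda=\log(1/\ee)+\frac12\log(1+T_i'^2)$. The first part is $o(\ee^{-2})$, and the second part is bounded when $T_i\le1$. When $T_i>1$ we have $\ee^2\ll\Lambda^{-2/3}$, while $\log(1+T_i'^2)\ll\log\Lambda$ by \eqref{size}.

Differentiating \eqref{lam} shows that $\partial\log\Lambda/\partial\log k_i=\omega_i$. On the segment from $(\log k_i)_i$ to $(\log\mu_i)_i$, each $T_i$, and hence each $\omega_i$, changes only by a factor $1+o(1)$. The mean value theorem gives
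\[
 \log(\Lambda'/\Lambda)=-\sum_{i=1}^m(\sigma_i+o(1))\,\omega_i\rho_i ,
\]
and \eqref{lamp} follows since $\sum_i\omega_i\rho_i\to0$.
\end{proof}

Write $h_i$, $F_i$ and $B_i$ for the functions of section \ref{init} with parameters $(\mu_i,T_i')$. The definition of $\Lambda'$ gives
\begin{equation}\label{tile}
 \frac{\pi\mu_i}{T_i'}=\Lambda',\qquad \sum_{i=1}^m4\arctan T_i'=2\pi,\qquad\sum_{i=1}^m\mu_ih_i(0)=\Lambda' .
\end{equation}

\begin{prop}\label{low}
Suppose that $\sigma_i<s_1(d_i)$ for every $i$. Then for all but finitely many terms of the sequence, any polynomials $P_i$ with concentration $d_i$ at degree $k_i$ satisfy
\[
 \max_{|z|=1}|P_1(z)\cdots P_m(z)|\ge e^{-\Lambda'}|P_1|_1\cdots|P_m|_1 .
\]
In particular, $\log E(\mathbf d;\mathbf k)\ge-\Lambda'$.
\end{prop}
\begin{proof}
Suppose that this fails along a subsequence, and scale so that $|P_i|_1=1$. On the unit circle each $-\log|P_i|$ is nonnegative, and their sum is at least $\Lambda'$. Truncating each of them at $\Lambda'$ preserves this:
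\[
 \sum_{i=1}^m\min\big(\log^-|P_i(e^{it})|,\Lambda'\big)\ge\Lambda'\qquad\text{for all } t .
\]
Integrate over the circle and compare with \eqref{tile}. At least one $P_i$ must satisfy \eqref{hyp} with the parameters $(\mu_i,T_i')$, and we may take $i$ to be fixed along a further subsequence. Lemma \ref{shift} and Proposition \ref{upper}, with $p=1$, give $d_i\le\Phi_1(\sigma_i)$. This contradicts $\sigma_i<s_1(d_i)$.
\end{proof}

\begin{prop}\label{up}
Suppose that $\sigma_i>s_1(d_i)$ for every $i$. Then $\log E(\mathbf d;\mathbf k)\le-\Lambda'+O(\log\Lambda)$.
\end{prop}
\begin{proof}
Choose $\gamma_i\in\D$ for which the ratio in \eqref{phi}, with $p=1$ and $s=\sigma_i$, exceeds $d_i$. Let $f_i=B_ig_iF_i$ be the functions from Proposition \ref{cons}. Eventually $\cf_{k_i,1}(f_i)>d_i$ and $|f_i|_1\gg1$.

On the unit circle we have $g_i\ll1$, $g_i'\ll\lambda$ and $B_i,B_i'\ll1+T_i'^2$. By \eqref{size}, all the parameters are bounded by a fixed power of $\Lambda$. So \eqref{fder} implies
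\[
 |f_i|+|f_i'|\le\Lambda^{O(1)}|F_i|
\]
almost everywhere on the circle.

According to \eqref{bv} and \eqref{tile}, $|F_i|$ equals $e^{-\Lambda'}$ on an arc of length $4\arctan T_i'$ and equals $1$ elsewhere, and these lengths add up to $2\pi$. Rotate each $f_i$, together with $F_i$, so that the arcs tile the circle. Then $|F_1\cdots F_m|=e^{-\Lambda'}$ almost everywhere on it. The product $H:=f_1\cdots f_m$ and its derivative are bounded holomorphic functions, with boundary values at most $\Lambda^{O(1)}e^{-\Lambda'}$ in modulus. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
 |H|_1\le|H(0)|+\frac\pi{\sqrt6}\,|H'|_2\le\Lambda^{O(1)}e^{-\Lambda'} .
\]
Finally, replace each $f_i$ by its Taylor polynomial of degree $n\ge\max_jk_j$. This does not decrease the concentrations. As $n\to\infty$, the norms of the factors and of their product converge to $|f_i|_1$ and $|H|_1$.
\end{proof}

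\begin{proof}[Proof of Theorem \ref{main}]
For a fixed $a>0$, apply Proposition \ref{low} with $\sigma_i=s_1(d_i)-a$ and Proposition \ref{up} with $\sigma_i=s_1(d_i)+a$. By \eqref{lamp},
\[
 \Big|\log E(\mathbf d;\mathbf k)+\Lambda-\Lambda\sum_is_1(d_i)\,\omega_i\rho_i\Big|\le(a+o(1))\,\Lambda\sum_i\omega_i\rho_i+O(\log\Lambda).
\]
Since $\rho_i\ge(\pi/2\Lambda)^{2/3}$ and $\sum_i\omega_i=1$, we have $\Lambda\sum_i\omega_i\rho_i\gg\Lambda^{1/3}$. So the term $O(\log\Lambda)$ is negligible. As $a$ and the sequence of $\mathbf k$ were arbitrary, the theorem is proved.
\end{proof}

Proposition \ref{low} shows that Theorem \ref{main} remains true when the product is measured by its maximum modulus on the unit circle. We also obtain a bound that is valid for all degrees.

\begin{cor}
For $d,d'\in(0,1)$ there is a constant $K=K(d,d')$ such that, for all $k,k'\ge0$,
\[
 E(d,d';k,k')\ge\exp\big(-K\sqrt{(k+1)(k'+1)}\big).
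\]
\end{cor}
\begin{proof}
By \eqref{lead} there is a $k_0\ge1$ such that $\log E(d,d';k,k')\ge-4\sqrt{kk'}$ whenever $k,k'\ge k_0$. Since $E$ is nonincreasing in $k$ and $k'$, we may apply this to $k+k_0$ and $k'+k_0$ and take $K=4k_0$.
\end{proof}

The operator describing $\Phi_2$ is the one whose Fredholm determinant is the Tracy--Widom distribution \cite{TW94}. For $\Phi_1$ we have only the variational descriptions \eqref{phi} and \eqref{max}, and it would be interesting to identify the extremal function. Our arguments are confined to one variable, and they leave open the size of the best constant in the inequality for many variables treated in \cite{En87,BBEM90}.

\end{document}
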